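# The Madonna–Nikulin theorem by a single reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a K3 surface with a primitive polarization $H$ of degree $2a^2$, and let $Y$ be the moduli space of sheaves on $X$ with Mukai vector $(a,H,a)$. Madonna and Nikulin proved that $Y\cong X$ if $X$ carries a suitable divisor class $h$ of square $\pm2a$, together with a converse in Picard number at most two. We give a short proof of both directions. The class $h$ is the vector whose reflection carries $H^2(Y,\mathbb Z)$ onto $H^2(X,\mathbb Z)$. The same argument recovers their criterion for arbitrary Picard number and Nikulin's extension to other Mukai vectors.

## 1. Introduction

Let $X$ be a complex projective K3 surface. Write $\Lambda=H^2(X,\mathbb Z)$, let $N\subset\Lambda$ be the Picard lattice, of rank $\rho$, and put $T=N^\perp$. We call $X$ *general* if the only Hodge isometries of $T$ are $\pm1$.

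Let $H$ be a primitive polarization with $H^2=2a^2$, $a\ge2$. Let $Y=M_X(a,H,a)$ be the moduli space of sheaves with Mukai vector $(a,H,a)$. Consider the following condition.

> **(∗)** There is $h\in N$ such that $h^2=\pm2a$, $\;h\cdot H\equiv0\pmod a$, and the lattice $P=N\cap(\mathbb QH+\mathbb Qh)$ satisfies $H\cdot P=\mathbb Z$.

**Theorem 1** (Madonna–Nikulin [MN2, Introduction and Theorem 3.1.6]).

1. *If (∗) holds, then $Y\cong X$.*
2. *Suppose that $\rho=1$, or that $\rho=2$ and $X$ is general. If $a$ is odd, suppose also that $H\cdot N=\mathbb Z$. Then $Y\cong X$ implies (∗).*

### Previous proofs

The case $a=2$ is in [MN1], and some infinite series of examples go back to Tyurin [Ty].

The proof in [MN2] first establishes a criterion in terms of discriminant groups and "characteristic maps". In rank two this becomes the equation $x^2-dy^2=4a^2$ with two congruence conditions. The solutions are then parametrized by those of auxiliary equations $p^2-dq^2=4a/\alpha$, and a case analysis reduces to $\alpha=\pm1$. The class $h$ appears only at the end. Nikulin [N1, N2] extended this method to other Mukai vectors.

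The simplest earlier proof of part 1 that I know is in [MN3]. It writes $h=mH+aD$ and composes three isomorphisms:
$$M_X(a,H,a)\cong M_X(a,mH,m^2a)\cong M_X(a,h,\pm1)\cong X .$$
The first is obtained from a period computation and the Torelli theorem. The second is a tensor product. The third is Tyurin's isomorphism, extended to the remaining cases by the Torelli theorem. For part 2, [MN3] relies on the earlier papers, and I know of no proof that avoids their Diophantine analysis.

### What is new

The contribution of this note is the proof. We realize $H^2(Y,\mathbb Z)$ as an explicit lattice $L\subset\Lambda\otimes\mathbb Q$, a neighbour of $\Lambda$ in the sense of Kneser [K]. This lattice is invariant under the reflection in $H$. Consequently, in the situation of part 2, a Hodge isometry $L\to\Lambda$ can be chosen to be *one* reflection. The conditions on its vector are read off from the cyclic group $(\Lambda+L)/\Lambda$. The same reflection proves part 1.

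The proof of Theorem 1 is contained in §2. It uses no discriminant forms, Diophantine equations or intermediate moduli spaces. Sections 3 and 4 derive the other forms of the criterion. No result of [MN1–MN3] or [N1–N4] is used.

Rational reflections have appeared in this subject before. Nikulin [N3, N4] showed that Tyurin's isomorphisms act as reflections. He also compared the two cohomology lattices inside $\Lambda\otimes\mathbb Q$ and factored self-correspondences into an unspecified number of reflections. The cyclic group attached to a reflection is used by Buskin [B, §3, credited there to Markman] and by Huybrechts [H2]. The expression $h=mH+aD$ is taken from [MN3].

### Standard inputs

We use the same two foundational theorems as [MN2]. Give $\mathbb Z\oplus\Lambda\oplus\mathbb Z$ the Mukai form $(p,x,q)^2=x^2-2pq$, with $(2,0)$-part $H^{2,0}(X)$.

**Mukai's theorem** ([Mu]; see also [H1, Chapter 10]). *Let $v\in\mathbb Z\oplus N\oplus\mathbb Z$ be primitive and isotropic, with positive rank. Then the moduli space $M_X(v)$ of stable sheaves is a K3 surface, and $H^2(M_X(v),\mathbb Z)$ is Hodge isometric to $v^\perp/\mathbb Zv$.*

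As usual, stability refers to a $v$-generic polarization. No other property of $M_X(v)$ is needed.

**Torelli theorem** ([PS]; [H1, Theorem 7.5.3]). *Two K3 surfaces are isomorphic if and only if their second integral cohomology lattices are Hodge isometric.*

Put $V=\Lambda\otimes\mathbb Q=N_{\mathbb Q}\oplus T_{\mathbb Q}$. Every Hodge isometry of $V$ preserves both summands. For $z\in N_{\mathbb Q}$ with $z^2\ne0$, the reflection
$$\sigma_z(x)=x-\frac{2(x\cdot z)}{z^2}\,z$$
fixes $T$ pointwise, so it is a Hodge isometry of $V$. We also use three elementary facts.

* **(F1)** An inclusion of unimodular lattices of the same rank is an equality.
* **(F2)** If $z\in\Lambda$ is primitive, then $z\cdot\Lambda=\mathbb Z$, and $z/n$ has order $|n|$ in $V/\Lambda$ for every integer $n\neq0$.
* **(F3)** An isometry $g$ of determinant $-1$ of a nondegenerate rational quadratic space of dimension at most two is a reflection.

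To see (F3) in dimension two, note that $\operatorname{tr}g=\operatorname{tr}g^{-1}=\operatorname{tr}g/\det g$. So the trace is zero and the eigenvalues are $1$ and $-1$. The two eigenlines are orthogonal.

## 2. Proof of Theorem 1

### The cohomology of $Y$

For $v=(a,H,a)$ we have $v^\perp=\{(p,x,q):x\cdot H=a(p+q)\}$. The map
$$v^\perp\to V,\qquad (p,x,q)\mapsto x-pH/a,$$
kills $v$ and is the identity on $H^{2,0}(X)$. It preserves squares, because
$$(x-pH/a)^2=x^2-2p(p+q)+2p^2=x^2-2pq .$$
By Mukai's theorem, it therefore identifies the unimodular lattice $H^2(Y,\mathbb Z)$, with its Hodge structure, with the image
$$L=\Lambda_0+\mathbb Z\,\frac Ha,\qquad\text{where }\ \Lambda_0=\{x\in\Lambda: x\cdot H\equiv0 \bmod a\}.\tag{1}$$
By the Torelli theorem, *$Y\cong X$ if and only if some Hodge isometry of $V$ maps $L$ onto $\Lambda$.*

Note that $T\subset L$. Also $\sigma_H(L)=L$, because $\sigma_H$ is the reflection in the vector $H/a\in L$, which has square $2$.

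### Sufficiency

Assume (∗), with $h^2=2\varepsilon a$ and $\varepsilon=\pm1$. Since $H\cdot P=\mathbb Z$, we have $P\ne\mathbb ZH$. So $P$ has a basis $H,E$, and $H\cdot E$ is prime to $a$. As $a$ divides $h\cdot H$, it divides the coefficient of $E$ in $h$. Thus
$$h=mH+aD,\qquad m\in\mathbb Z,\quad D\in N.\tag{2}$$
Squaring and dividing by $2a$ gives $\varepsilon=am^2+m(H\cdot D)+aD^2/2$. Since $D^2$ is even,
$$\varepsilon m\,(H\cdot D)\equiv1\pmod a.\tag{3}$$

Now apply $\sigma_h(x)=x-\varepsilon(x\cdot h)h/a$ to the generators in (1). If $x\in\Lambda_0$, then $a$ divides $x\cdot h$ by (2), so $\sigma_h(x)\in\Lambda$. By (2) and (3),
$$\sigma_h(H)=H-\varepsilon(2am+H\cdot D)\,h\equiv\bigl(1-\varepsilon m(H\cdot D)\bigr)H\equiv0\pmod{a\Lambda},$$
so $\sigma_h(H/a)\in\Lambda$. Hence $\sigma_h(L)\subset\Lambda$. Equality holds by (F1), and so $Y\cong X$.

### Necessity

Let $g$ be a Hodge isometry of $V$ with $g(L)=\Lambda$. The class $g(H/a)\in N$ has square $2$, so $N\ne\mathbb ZH$. Under the hypotheses of part 2, therefore, $\rho=2$ and $X$ is general.

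Since $T\subset L$, we have $g(T)\subset T$. Equality holds because an isometry of $T_{\mathbb Q}$ has determinant $\pm1$. Hence $g|_T=\pm1$, and after replacing $g$ by $-g$ if necessary, $g|_T=1$.

Since $\sigma_H(L)=L$, we may also replace $g$ by $g\sigma_H$. We can thus arrange that $g$ has determinant $-1$ on $N_{\mathbb Q}$. By (F3), $g=\sigma_h$ for some primitive $h\in N$, say with $h^2=2n\ne0$.

Now $L=\sigma_h(\Lambda)$ and $\sigma_h(x)=x-(x\cdot h)h/n$. Since $h\cdot\Lambda=\mathbb Z$, we obtain
$$\Lambda+\mathbb Z\,\frac Ha\;=\;\Lambda+L\;=\;\Lambda+\mathbb Z\,\frac hn .\tag{4}$$
Comparing orders modulo $\Lambda$ gives $|n|=a$, that is, $h^2=\pm2a$. Then (4) gives $h=mH+aD$ with $m\in\mathbb Z$ and $D\in\Lambda\cap N_{\mathbb Q}=N$. In particular $a$ divides $h\cdot H$, and (3) holds.

The primitive vectors $h$ and $H$ have different squares, so they are independent and $P=N$. It remains to check that $H\cdot N=\mathbb Z$. For odd $a$ this is a hypothesis. For even $a$, (3) shows that $H\cdot D$ is prime to $H^2=2a^2$. This proves (∗). ∎

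## 3. The other forms of the criterion in [MN2]

### Arbitrary Picard number

Let $N^*$ be the dual lattice of $N$, and put $W=\{y\in N^*:y\cdot H\equiv0\bmod a\}$.

**Proposition 2.** *If there is $g\in O(N_{\mathbb Q})$ with*
$$g(H/a)\in N\qquad\text{and}\qquad(g-1)W\subset N,\tag{5}$$
*then $Y\cong X$. The converse holds for general $X$ of any Picard number.*

*Proof.* Extend $g\in O(N_{\mathbb Q})$ by the identity on $T$. The orthogonal projection $\pi:\Lambda\to N^*$ is onto, since $N$ is primitive in a unimodular lattice. So $\pi(\Lambda_0)=W$. Also $gx-x=(g-1)\pi(x)$ for $x\in\Lambda$.

By (1), condition (5) therefore says exactly that $g(L)\subset\Lambda$, or equivalently that $g(L)=\Lambda$. This gives the first claim. Conversely, if $X$ is general and $Y\cong X$, then, as in §2, a Hodge isometry $L\to\Lambda$ can be chosen to be the identity on $T$. ∎

This contains [MN2, Theorem 2.2.2], as we now check. Let $z\in N$ satisfy $z^2>0$ and $z\cdot N=\mathbb Z$. Choose $e_z\in N$ with $e_z\cdot z=1$, and put
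$$K_z=z^\perp\cap N,\qquad u_z=e_z-z/z^2 .$$
Then $N=K_z+\mathbb Ze_z$. The *characteristic map* of $z$ is
$$\kappa_z:K_z^*\to N^*/N,\qquad k\mapsto k-(k\cdot u_z)z+N .$$
Neither $\kappa_z$ nor $u_z\bmod K_z$ depends on the choice of $e_z$. The conditions of [MN2] are the following.

* **(a)** $H\cdot N=\mathbb Z$.
* **(b)** There are $b\in N$ with $b^2=2$ and $b\cdot N=\mathbb Z$, and an isometric embedding $f:K_H\to K_b$, such that $K_b=f(K_H)+\mathbb Z\,2af(u_H)$ and $u_b\equiv af(u_H)\bmod K_b$.
* **(c)** $\kappa_b=\pm\kappa_H\circ f^*$, where $f^*:K_b^*\to K_H^*$ is dual to $f$.

**Corollary 3** ([MN2, Theorem 2.2.2]). *Conditions (a)–(c) imply $Y\cong X$. They are necessary for general $X$, provided that (a) is assumed when $a$ is odd.*

*Proof.* Suppose first that $Y\cong X$. A Hodge isometry $g:L\to\Lambda$ maps $L\cap T_{\mathbb Q}$ onto $T$. It also maps $T$ onto $T$, as in §2. Hence $L\cap T_{\mathbb Q}=T$.

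Suppose a prime $\ell$ divides $a$ and every element of $H\cdot N$. Then $H/\ell\in N^*$, so $H/\ell=\pi(x)$ for some $x\in\Lambda$. We have $x\in\Lambda_0$, since $x\cdot H=2a^2/\ell$. Thus $x-H/\ell\in L\cap T_{\mathbb Q}=T$, which contradicts the primitivity of $H$. Since $H^2=2a^2$, this proves (a) when $a$ is even.

Now assume (a). We show that (b) and (c) are equivalent to the existence of $g$ satisfying (5). Write $e=e_H$, $u=u_H$ and $\eta=H/a$, so that $ae=\eta/2+au$ and $ae\cdot\eta=1$. By (1),
$$N':=L\cap N_{\mathbb Q}=K'+\mathbb Z\,ae,\qquad\text{where }\ K'=K_H+\mathbb Z\,2au=\eta^\perp\cap N'.$$
Hence a pair $(b,f)$ as in (b) is the same as an isometry $g$ of $N'$ onto $N$, through $b=g\eta$ and $f=g|_{K_H}$. We may then take $e_b=g(ae)$, so that $u_b=g(au)$. The map $f^*$ is the restriction of $g^{-1}$.

For $k\in K'^*$ put $y_k=k-(k\cdot u)H$. By the definitions,
$$\kappa_H(k)=y_k+N,\qquad \kappa_b(gk)=gy_k+N .$$
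The group $W$ is dual to $N+\mathbb Z\eta=K'+\mathbb Ze$. As a functional, $y_k$ equals $k$ on $K'$ and vanishes on $e$, while $H$ vanishes on $K'$ and equals $1$ on $e$. So $H$ and the $y_k$ generate $W$.

Both $H$ and $gH=ab$ lie in $N$. Therefore (c) says precisely that $g$ or $-g$ satisfies (5). Conversely, any $g$ satisfying (5) maps $L$ onto $\Lambda$, hence $N'$ onto $N$, and so gives (b) and (c). Proposition 2 completes the proof. ∎

### The Pell equation

The numerical form of Theorem 1 is a change of coordinates, made as in [MN2]. Let $\rho=2$ and $H\cdot N=\mathbb Z$. Put $d=-\det N$ and $K_H=\mathbb Z\delta$. The group $N/(\mathbb ZH+\mathbb Z\delta)$ is cyclic of order $2a^2$, and $H$ and $\delta$ are primitive. Hence $\delta^2=-2a^2d$, and for some unit $\mu$ modulo $2a^2$,
$$N=\Bigl\{z=\frac{xH+y\delta}{2a^2}\ :\ x,y\in\mathbb Z,\ \ x\equiv\mu y\bmod 2a^2\Bigr\}.$$
Here $z\cdot H=x$ and $z^2=(x^2-dy^2)/2a^2$. Evenness of $N$ means $d\equiv\mu^2\pmod{4a^2}$.

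If $a\mid x$, then $a\mid y$. Writing $(x,y)=(ap,aq)$, we see that (∗) is equivalent to the solvability of
$$p^2-dq^2=4\varepsilon a,\qquad p\equiv\mu q\pmod{2a}$$
for some $\varepsilon=\pm1$. This is the description of the divisorial conditions in [MN2, Theorems 3.1.4 and 3.2.1]. As noted there, infinitely many $d$ occur for each $\mu$ and $\varepsilon$. Take $q=1$, $p=\mu+2\varepsilon ta$ and $d=p^2-4\varepsilon a$, with $t$ large and $t\mu\equiv1\pmod a$.

## 4. Other Mukai vectors

The argument of §2 also proves the later generalization of Theorem 1 in [N2] and [MN3], in the form given in [N3, §3]. In particular, it treats the case of odd $a$ with $H\cdot N\neq\mathbb Z$.

Now let $H$ be any primitive polarization, and let $v=(R,kH,S)$ be primitive and isotropic, with $R,k,S>0$. Then $k^2\mid RS$, and each prime factor of $k$ divides only one of $R$ and $S$. So we can write
$$v=(d_1^2r,\;d_1d_2H,\;d_2^2s),\qquad H^2=2rs,\qquad \gcd(d_1,d_2s)=\gcd(d_2,d_1r)=1 .$$

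**Theorem 4** (Nikulin; Madonna–Nikulin). *If, for $n=r$ or $n=s$, there is $h\in\mathbb ZH+nN$ with $h^2=\pm2n$, then $M_X(v)\cong X$. The converse holds if $X$ is general and $\rho\le2$.*

*Proof.* Let $(p,x,q)$ range over the elements of $\mathbb Z\oplus\Lambda\oplus\mathbb Z$ with $x\cdot H=ps+qr$, and put
$$L_r=\{x-pH/r\},\qquad L_s=\{x-qH/s\}.$$
We have $(x-pH/r)^2=x^2-2pq$. As in §2, $L_r$ is therefore Hodge isometric to $H^2(M_X(r,H,s),\mathbb Z)$, and so is unimodular.

An element $(p',x,q')$ of $v^\perp$ satisfies $d_1d_2\,(x\cdot H)=p'd_2^2s+q'd_1^2r$. Hence $d_1\mid p'$ and $d_2\mid q'$. The integers $p=p'd_2/d_1$ and $q=q'd_1/d_2$ satisfy $x\cdot H=ps+qr$ and $pq=p'q'$. So $(p',x,q')\mapsto x-pH/r$ induces an isometric embedding $v^\perp/\mathbb Zv\to L_r$ that is the identity on $H^{2,0}(X)$. By (F1), it identifies $H^2(M_X(v),\mathbb Z)$ with $L_r$.

For $n=r,s$, the definitions and (F2) give
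$$T\subset L_n,\qquad \Lambda+L_n=\Lambda+\mathbb Z\,H/n .$$
Moreover $\sigma_H(x-pH/r)=x-qH/s$, so $\sigma_H$ interchanges $L_r$ and $L_s$.

*Necessity.* As in §2, choose a Hodge isometry $g$ with $g(L_r)=\Lambda$ and $g|_T=1$. By (F3), one of $g$ and $g\sigma_H$ is a reflection $\sigma_h$ with $h\in N$ primitive. Thus $\sigma_h(\Lambda)=L_n$ for $n=r$ or $n=s$. Adding $\Lambda$ to both sides, as in (4), gives $h^2=\pm2n$ and $h\in\mathbb ZH+nN$.

*Sufficiency.* Since $\sigma_H$ interchanges $L_r$ and $L_s$, we may assume by symmetry that $h=mH+rD$ and $h^2=2\varepsilon r$. Put $c=ms+H\cdot D$. Expanding $h^2$ gives $\varepsilon mc\equiv1\pmod r$. For $y=x-pH/r\in L_r$, the number $y\cdot h$ is an integer congruent to $-pc$ modulo $r$. Hence
$$r\,\sigma_h(y)=rx-pH-\varepsilon(y\cdot h)h\equiv p(\varepsilon mc-1)H\equiv0\pmod{r\Lambda}.$$
So $\sigma_h(L_r)=\Lambda$ by (F1), and $M_X(v)\cong X$ by the Torelli theorem. ∎

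The two series of solutions found in [N1, N2] thus correspond to the two possible determinants of $g$. They coincide when $r=s$.
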